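# Power sum plethysms of Weyl characters in every rank and type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecouvey proved that, in large rank, the coefficients of a power sum plethysm of a symplectic or orthogonal character are Levi branching coefficients up to sign. We remove the restrictions on rank and type. For every semisimple Lie algebra, the coefficients are signed multiplicities in explicit irreducible representations. For even powers in types C and D we give positive finite-dimensional branching formulas in every rank, and we find the exact ranks in which a Levi formula exists. We also prove a cancellation-free crystal rule for all simple Lie algebras and all powers, apart from six exceptional pairs.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra with Cartan subalgebra $\mathfrak t$, roots $\Phi\supset\Phi^+$, Weyl group $W$, weight lattice $P\supset P^+$, root lattice $Q$ and Weyl vector $\rho$. Write $\operatorname{ht}$ for the height function. For $\lambda\in P^+$, let $V_\lambda$ be the simple module, with character $\chi_\lambda=\sum_\gamma m_\lambda(\gamma)e^\gamma$.

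The plethysm $p_\ell\circ\chi_\lambda$ equals $\psi^\ell\chi_\lambda$, where $\psi^\ell e^\gamma=e^{\ell\gamma}$. We study, more generally,
$$\chi_\nu\cdot\psi^\ell\chi_\lambda=\sum_{\mu\in P^+}a^{\ell,\nu}_{\lambda\mu}\,\chi_\mu .\tag{1}$$
The plethysm itself is the case $\nu=0$.

### 1.1 Previous results

* In type A, (1) is given by Littlewood's SXP rule [Lw] and its extension by Wildon [Wi].
* For $\nu=0$, Lecouvey [L1] showed that the coefficients are signed Levi branching coefficients for $SO_{2n+1}$, and for $Sp_{2n}$ and $SO_{2n}$ when $\ell$ is odd. He showed that his formula does not extend to even $\ell$ in types C and D.
* The main theorem of [L2] treats those remaining cases in the stable range only, for instance $n\ge \ell|\lambda|$. Albion [A] reformulates these rules, relates them to the character factorisations of Ayyer and Kumari [AK], and records the obstruction for even $\ell$.
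* In general type, the $a^{\ell,0}_{\lambda\mu}$ are signed values at $1$ of affine parabolic Kazhdan–Lusztig polynomials [LT, L1, GH, LR]. This determines the signs but is not a counting rule. For $\mu=\nu=0$, cyclic sieving gives a counting rule [We, FK].
* For $\ell=2$, Carré and Leclerc [CL] give a domino rule in type A. In general type, Gupta [Gu], extending work of Panyushev and Yakimova, describes the symmetric and exterior squares by eigenspaces of a Tits lift.

### 1.2 The $\ell$-quotient

For $\eta\in P\otimes\mathbb Q$, put
$$\Phi_\eta=\{\alpha\in\Phi:\langle\eta,\alpha^\vee\rangle\in\mathbb Z\},\qquad \Phi_\eta^+=\Phi_\eta\cap\Phi^+,$$
and let $W_\eta$ be the Weyl group of $\Phi_\eta$.

Fix $\ell$ and $\nu$. A *base point* is a vector $\eta=x(\nu+\rho)/\ell$, with $x\in W$, such that $\langle\eta,\alpha^\vee\rangle>0$ for all $\alpha\in\Phi_\eta^+$. One may always take $x=1$. Given a base point, set
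$$\Xi=\{\xi\in\eta+P:\langle\xi,\alpha^\vee\rangle>0\text{ for all }\alpha\in\Phi_\eta^+\},\qquad \Xi_\lambda=\Xi\cap(\eta+\lambda+Q).$$

By Lemma 1 below, each $\xi\in\Xi$ satisfies $\ell\xi=y(\mu(\xi)+\rho)$ for unique $y\in W$ and $\mu(\xi)\in P^+$, and $\xi\mapsto\mu(\xi)$ is injective on $\Xi_\lambda$. We call $\xi\in\Xi_\lambda$ the *quotient* of $\mu(\xi)$. It depends on $\lambda$ only modulo $Q$. Put
$$\operatorname{sgn}(\xi)=\det(xy),\qquad N_\lambda(\xi)=\operatorname{sgn}(\xi)\,a^{\ell,\nu}_{\lambda,\mu(\xi)}\quad(\xi\in\Xi_\lambda),$$
and $N_\lambda(\xi)=0$ for $\xi\in\Xi\setminus\Xi_\lambda$.

### 1.3 New results

Let $L(\zeta)$ be the simple $\mathfrak g$-module of highest weight $\zeta-\rho$. For a reductive subalgebra $\mathfrak h\supset\mathfrak t$, let $V^{\mathfrak h}(\gamma)$ be its finite-dimensional simple module of highest weight $\gamma$.

**Theorem A (all types and ranks).** Let $\mathfrak g,\ell,\nu,\lambda$ be arbitrary.

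1. If $\mu$ has no quotient in $\Xi_\lambda$, then $a^{\ell,\nu}_{\lambda\mu}=0$. Moreover,
$$V_\lambda\otimes L(\eta)\cong\bigoplus_{\xi\in\Xi_\lambda}L(\xi)^{\oplus N_\lambda(\xi)}.$$
In particular, $N_\lambda(\xi)=|a^{\ell,\nu}_{\lambda,\mu(\xi)}|$ for $\xi\in\Xi_\lambda$.
2. For $\xi\in\Xi$, the $\mathfrak g$-finite part $X_\xi$ of $\operatorname{Hom}_{\mathbb C}(L(\eta),L(\xi))$ is a simple Harish-Chandra bimodule, and $[X_\xi:V_\lambda]=N_\lambda(\xi)$ for all $\lambda$. Thus the $N_\lambda(\xi)$ are the branching coefficients from an irreducible representation of the simply connected complex group to its compact form.
3. Suppose $\Phi_\eta$ is closed in $\Phi$, as it always is in types A, D and E. Let $\mathfrak h\supset\mathfrak t$ be the subalgebra with roots $\Phi_\eta$. Then
$$N_\lambda(\xi)=[V_\lambda\otimes V^{\mathfrak h}(\eta-\rho_{\mathfrak h}):V^{\mathfrak h}(\xi-\rho_{\mathfrak h})].$$

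In the cases treated in [Lw, L1], $\mathfrak h$ is a Levi subalgebra and $V^{\mathfrak h}(\eta-\rho_{\mathfrak h})$ is one-dimensional. Part 3 then recovers their formulas.

Next we treat the missing classical cases explicitly. Let $\nu=0$ and $\ell=2p$. Let $\mathfrak g=\mathfrak{sp}_{2n}$ with $\rho=(n,\dots,1)$, or $\mathfrak g=\mathfrak{so}_{2n}$ with $\rho=(n-1,\dots,0)$. Form blocks as follows:

* for $0<k<p$, block $k$ consists of the numbers $\pm\rho_i$ congruent to $k$ modulo $\ell$;
* for $k=0$ and $k=p$, block $k$ consists of the numbers $\rho_i$ congruent to $k$ modulo $\ell$.

Sort each block decreasingly, concatenate the blocks in the order $1,\dots,p-1,0,p$, and divide by $\ell$. This gives a base point $\eta$. Let $r_k$ be the size of block $k$, and put $r=r_p$. Write vectors as $\zeta=(\zeta',\zeta'')$, where $\zeta''$ consists of the last $r$ coordinates. According to the type, put
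$$\mathfrak k=\bigoplus_{0<k<p}\mathfrak{gl}_{r_k}\oplus\mathfrak{sp}_{2r_0}\oplus\mathfrak{sp}_{2r}
\qquad\text{or}\qquad
\mathfrak k=\bigoplus_{0<k<p}\mathfrak{gl}_{r_k}\oplus\mathfrak{so}_{2r_0}\oplus\mathfrak{so}_{2r}.$$

**Theorem B (even powers in types C and D, every rank).** Let $\xi\in\Xi_\lambda$.

1. In type C, put $\beta_i=|\xi''_i|-(r-i+\frac12)$. Then
$$N_\lambda(\xi)=\sum_{\kappa_1\ge\beta_1\ge\kappa_2\ge\cdots\ge\kappa_r\ge\beta_r}[V_\lambda:V^{\mathfrak k}(\xi'-\eta',\kappa)].$$
2. In type D,
$$N_\lambda(\xi)=\sum_I\Big[V_\lambda:V^{\mathfrak k}\Big(\xi-\eta+\sum_{i\in I}\epsilon_i\Big)\Big].$$
Here $I$ runs over the subsets of even size of the last $r$ positions for which the displayed weight is $\mathfrak k$-dominant.
3. If $n<3p$ in type C, or $n\le 3p$ in type D, then $\Phi_\eta$ is the root system of a Levi subalgebra $\mathfrak h$, and $N_\lambda(\xi)=[V_\lambda:V^{\mathfrak h}(\xi-\eta)]$. In every other rank, there is no reductive $\mathfrak m$ with $\mathfrak t\subset\mathfrak m\subset\mathfrak g$ and simple $\mathfrak m$-module $U$ such that $|a^{\ell,0}_{\lambda 0}|=[V_\lambda:U]$ for all $\lambda\in P^+\cap Q$.

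For example, take $\mathfrak{sp}_6$, $\ell=2$ and $\lambda=(1,1,1)$, which is outside the stable range. Here $\eta=(1,\frac32,\frac12)$, and $V_\lambda$ restricts to $\mathfrak{sp}_2\oplus\mathfrak{sp}_4$ as $(1)\boxtimes(1,1)\ \oplus\ (0)\boxtimes(1,0)$. Part 1 gives four quotients, with
$$2\xi=(4,5,3),\ (4,5,-1),\ (2,5,1),\ (2,3,-1).$$
Hence $\psi^2\chi_{111}=\chi_{222}-\chi_{220}+\chi_{200}-\chi_{000}$.

We return to general $\mathfrak g,\ell,\nu$ for the counting rule. For a set $J$ of Dynkin nodes, let $\Phi_J$ and $W_J$ be the corresponding standard subsystem and Weyl group. A *chart* is a pair $(\eta,J)$, with $\eta\in W(\nu+\rho)/\ell$, such that
$$\Phi_\eta\subset\Phi_J,\qquad \langle2\eta,\alpha_j^\vee\rangle\in\mathbb Z_{>0}\quad(j\in J).$$
Such an $\eta$ is a base point.

Regard the crystal $B(\lambda)$ as a $J$-crystal by erasing the arrows of other colours. Let $B_J(\tau)$ be the connected $J$-crystal of highest weight $\tau=2\eta-\rho$. Let $b\mapsto b^\dagger$ be the Lusztig–Schützenberger involution of a $J$-crystal. It preserves each component and exchanges $\tilde e_j$ with $\tilde f_{j^*}$, where $\alpha_{j^*}=-w_{0,J}\alpha_j$. The involution
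$$R(b\otimes c\otimes b')=b'^\dagger\otimes c^\dagger\otimes b^\dagger$$
of $B(\lambda)\otimes B_J(\tau)\otimes B(\lambda)$ also exchanges $\tilde e_j$ with $\tilde f_{j^*}$ [HK], so it permutes the components. Call a component $C$ *palindromic* if $R(C)=C$.

**Theorem C (cancellation-free rule).** Let $(\eta,J)$ be a chart and $\xi\in\Xi_\lambda$. Then $N_\lambda(\xi)$ is the number of palindromic components whose highest weight $\omega$ satisfies $\omega+\rho\in W_J(2\xi)$.

For simple $\mathfrak g$, a chart exists in each of the following cases:

* $\mathfrak g$ is classical, and $\ell,\nu$ are arbitrary;
* $\ell\le2$, and $\mathfrak g,\nu$ are arbitrary;
* $\nu=0$, and $(\mathfrak g,\ell)$ is not one of $(F_4,3)$, $(E_6,3)$, $(E_7,3)$, $(E_8,3)$, $(E_8,4)$, $(E_8,5)$.

We do not obtain a crystal rule for these six pairs. They are covered by the finite-dimensional formula of Theorem A(3).

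**Corollary D.** Take as input a simple type, with its rank in unary, and $\ell,\lambda,\mu,\nu$ in binary. Then $|a^{\ell,\nu}_{\lambda\mu}|$ is a $\#\mathsf P$ function. A sign $s$ with $a^{\ell,\nu}_{\lambda\mu}=s\,|a^{\ell,\nu}_{\lambda\mu}|$ can be computed in polynomial time.

**Sources of the ideas.** Theorem A follows from classical facts about category $\mathcal O$ once (1) is rescaled by $1/\ell$. It was suggested by McGovern's work [M] on maximal primitive ideals with infinitesimal characters such as $\rho/2$. The systems $\Phi_{\rho/\ell}$ also occur in the study of character values at torsion elements [NPP, Po]. Section 4 uses the Henriques–Kamnitzer construction [HK, KT] and Stembridge's idea of computing a trace as a number of fixed points of Lusztig's involution [S]. Theorem C rests on the observation that, inside a suitable Levi subalgebra, the power $\ell$ can be traded for the power $2$ by changing $\nu$.

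## 2. Proof of Theorem A

We use the standard identity [Hu, §3.4]
$$W_\zeta=\{w\in W:w\zeta-\zeta\in Q\}.\tag{2}$$

**Lemma 1.** Every $\xi\in\Xi$ is regular, and satisfies $\ell\xi\in P$ and $\Phi_\xi=\Phi_\eta$. Distinct elements of $\Xi_\lambda$ are not $W$-conjugate.

*Proof.* Since $\xi-\eta\in P$, we have $\ell\xi\in P$ and $\Phi_\xi=\Phi_\eta$. The number $\langle\xi,\alpha^\vee\rangle$ is nonzero by definition if $\alpha\in\Phi_\eta$, and is not an integer otherwise. So $\xi$ is regular.

If $\xi$ and $w\xi$ both lie in $\Xi_\lambda$, then $w\in W_\eta$ by (2). Both points lie in the same open chamber of $W_\eta$, so $w=1$. ∎

By (2), $W_\eta$ preserves $\eta+\lambda+Q$. Hence $\mu$ has a quotient exactly when $(\mu+\rho)/\ell$ and $\eta+\lambda$ are conjugate under $W\ltimes Q$. To find the quotient, move $(\mu+\rho)/\ell$ into $\eta+\lambda+Q$ by an element of $W$, and then into the positive chamber of $W_\eta$.

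In $\mathbb Z[P\otimes\mathbb Q]$, write $A_\zeta$, $A^\eta_\zeta$ and $A^J_\zeta$ for the sum $\sum_w\det(w)e^{w\zeta}$ taken over $W$, $W_\eta$ and $W_J$ respectively.

**Lemma 2.** If $\mu$ has no quotient, then $a^{\ell,\nu}_{\lambda\mu}=0$. Furthermore,
$$\chi_\lambda A^\eta_\eta=\sum_{\xi\in\Xi_\lambda}N_\lambda(\xi)A^\eta_\xi,\tag{3}$$
$$N_\lambda(\xi)=\sum_{w\in W_\eta}\det(w)\,m_\lambda(\xi-w\eta).\tag{4}$$

*Proof.* The element $\chi_\lambda A^\eta_\eta$ is $W_\eta$-anti-invariant and supported on $\eta+\lambda+Q$. So it equals a finite sum $\sum_{\xi\in\Xi_\lambda}c_\xi A^\eta_\xi$, where $c_\xi$ is the coefficient of $e^\xi$. That coefficient is the right side of (4).

Applying $|W_\eta|^{-1}\sum_{w\in W}\det(w)w$ gives $\chi_\lambda A_\eta=\sum c_\xi A_\xi$. Now apply $\psi^\ell$ and divide by $\det(x)A_\rho$. Weyl's formula gives
$$\chi_\nu\,\psi^\ell\chi_\lambda=\sum_{\xi\in\Xi_\lambda}\operatorname{sgn}(\xi)\,c_\xi\,\chi_{\mu(\xi)}.$$
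The $\mu(\xi)$ are distinct by Lemma 1. Comparison with (1) proves all the claims. ∎

**Proof of part 1.** Let $M(\zeta)$ be the Verma module of highest weight $\zeta-\rho$. If $\langle\zeta,\alpha^\vee\rangle>0$ for all $\alpha\in\Phi_\zeta^+$, then
$$\operatorname{ch}L(\zeta)=\sum_{w\in W_\zeta}\det(w)\operatorname{ch}M(w\zeta).$$
This is due to Jantzen [Ja]; see also [KW, Theorem 1]. It applies to every element of $\Xi$, including $\eta$. Dividing (3) by the Weyl denominator therefore gives
$$\operatorname{ch}(V_\lambda\otimes L(\eta))=\sum_{\xi\in\Xi_\lambda}N_\lambda(\xi)\operatorname{ch}L(\xi).$$
The tensor product lies in category $\mathcal O$, where simple characters are linearly independent. So the $N_\lambda(\xi)$ are its composition multiplicities.

By Lemma 1, these $L(\xi)$ have pairwise distinct central characters. Simple modules have no self-extensions in $\mathcal O$ [Hu, §3.1]. Hence the tensor product is semisimple. ∎

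**Proof of part 2.** By adjunction and part 1,
$$[X_\xi:V_\lambda]=\dim\operatorname{Hom}_{\mathfrak g}(V_\lambda\otimes L(\eta),L(\xi))=N_\lambda(\xi).$$
Let $\lambda$ be the dominant $W$-conjugate of $\xi-\eta$. For $1\ne w\in W_\eta$ we have $(\xi,\eta-w\eta)>0$, so $\|\xi-w\eta\|>\|\lambda\|$. Then (4) gives $N_\lambda(\xi)=1$, and so $X_\xi\ne0$.

The weight $\eta$ is regular and pairs with no positive coroot to a negative integer. For such weights, the Bernstein–Gelfand equivalence [BG, §5.9] shows that the $\mathfrak g$-finite part of $\operatorname{Hom}_{\mathbb C}(M(\eta),L(\xi))$ is a simple bimodule. The surjection $M(\eta)\to L(\eta)$ embeds $X_\xi$ in it. Hence $X_\xi$ is simple. ∎

**Proof of part 3.** Divide (3) by $A^\eta_{\rho_{\mathfrak h}}$ and use Weyl's formula for $\mathfrak h$. ∎

## 3. Proof of Theorem B

The coordinates of $\eta$ in block $k$ are congruent to $k/\ell$ modulo $\mathbb Z$. So $\Phi_\eta$ has type
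$$\prod_{0<k<p}A_{r_k-1}\times C_{r_0}\times D_r
\qquad\text{or}\qquad
\prod_{0<k<p}A_{r_k-1}\times D_{r_0}\times D_r,$$
with its standard positive roots. Each block decreases in steps of $1$. Block $0$ is the Weyl vector of its factor, and $\eta''=(r-\frac12,\dots,\frac12)$. Thus $\eta$ pairs to $1$ with every simple coroot of $\Phi_\eta$ outside the last factor. In type D we have $\ell\eta\in W\rho$ because $\rho$ has a zero coordinate.

**Proof of part 1.** For $r=0$ this is Theorem A(3), so let $r\ge1$. Factor $A^\eta_\zeta=A'_{\zeta'}A''_{\zeta''}$, where $A''$ is the alternant of type $D_r$ in variables $z_1,\dots,z_r$. Restriction to $\mathfrak k$ gives
$$\chi_\lambda=\sum_{\gamma,\kappa}[V_\lambda:V^{\mathfrak k}(\gamma,\kappa)]\,\chi'_\gamma\,\mathrm{sp}_\kappa(z),$$
where $\mathrm{sp}_\kappa$ is a character of $\mathfrak{sp}_{2r}$ and $\chi'_\gamma$ is a character of the other factors. Weyl's formula gives $\chi'_\gamma A'_{\eta'}=A'_{\gamma+\eta'}$. By (3),
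$$N_\lambda(\xi)=\sum_\kappa[V_\lambda:V^{\mathfrak k}(\xi'-\eta',\kappa)]\cdot[z^{\xi''}]\big(\mathrm{sp}_\kappa A''_{\eta''}\big).\tag{5}$$

For $t\in(\frac12+\mathbb Z)^r$, put $\Gamma_t=\det(z_j^{t_i}+z_j^{-t_i})$. Then $\Gamma_t=A''_t+A''_{\bar t}$, where the bar negates the last coordinate. For an integer $k>0$,
$$\frac{z^k-z^{-k}}{z^{1/2}-z^{-1/2}}=\sum_{0<t<k,\ t\in\frac12+\mathbb Z}(z^t+z^{-t}).$$
Put $k_i=\kappa_i+r-i+1$. Apply this identity to each entry of the determinant below, and subtract from each row the next one. This gives
$$\det(z_j^{k_i}-z_j^{-k_i})=\prod_j(z_j^{1/2}-z_j^{-1/2})\sum_{k_1>t_1>k_2>\cdots>k_r>t_r>0}\Gamma_t .$$
For $\kappa=0$ the only term is $t=\eta''$. Dividing by that case gives
$$\mathrm{sp}_\kappa\cdot\big(A''_{\eta''}+A''_{\overline{\eta''}}\big)=\sum_{k_1>t_1>\cdots>k_r>t_r>0}\Gamma_t .\tag{6}$$

Every exponent $t$ in $\mathrm{sp}_\kappa A''_{\eta''}$ satisfies $\sum_i(t_i-\eta''_i)\equiv|\kappa|\pmod 2$. Every exponent in $\mathrm{sp}_\kappa A''_{\overline{\eta''}}$ has the opposite parity.

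Suppose the branching coefficient in (5) is nonzero. Then $(\xi'-\eta',\kappa)$ and $\xi-\eta$ both lie in $\lambda+Q$, so $\xi''$ has the first parity. The last factor in (5) is therefore the coefficient of $z^{\xi''}$ in (6). This coefficient is $1$ if
$$k_1>|\xi''_1|>k_2>\cdots>k_r>|\xi''_r|,$$
and $0$ otherwise. These are the stated interlacing inequalities. ∎

**Proof of part 2.** Theorem A(3) applies with $\mathfrak h=\mathfrak k$. The module $V^{\mathfrak k}(\eta-\rho_{\mathfrak k})$ is a character tensored with a half-spin module of $\mathfrak{so}_{2r}$. It is minuscule, with weights $\eta-\rho_{\mathfrak k}-\sum_{i\in I}\epsilon_i$ for $|I|$ even. Tensoring a simple module with a minuscule one adds each of these weights once to the highest weight and discards the non-dominant results. This gives the formula. ∎

**Proof of part 3.** The rank condition says that $3p$ is not a coordinate of $\rho$, that is, $r\le1$. In that case $D_r$ has no roots. So $\Phi_\eta$ is a Levi subsystem and $V^{\mathfrak h}(\eta-\rho_{\mathfrak h})$ is one-dimensional. Theorem A(3) gives the first claim.

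Now let $r\ge2$, and suppose that $\mathfrak m$ and $U$ exist. Taking $\lambda=0$ shows that $U$ is trivial. For $\lambda\in Q$, the quotient of $\mu=0$ is $\eta$. So (4) and Weyl's formula for $\mathfrak m$ give
$$\sum_{w\in W_\eta}\det(w)\,m_\lambda(\eta-w\eta)=\sum_{w\in W_{\mathfrak m}}\det(w)\,m_\lambda(\rho_{\mathfrak m}-w\rho_{\mathfrak m})\qquad(\lambda\in P^+\cap Q).$$
The functions $\lambda\mapsto m_\lambda(\gamma)$, for distinct orbits $W\gamma\subset Q$, are linearly independent by unitriangularity. On each side, the longest group element gives the unique argument of maximal norm. Hence $\eta-w_\eta\eta$ is $W$-conjugate to $2\rho_{\mathfrak m}$, where $w_\eta$ is the longest element of $W_\eta$.

We count coordinates equal to $\pm3$. Up to a signed permutation, $\mathfrak m$ is a sum of general linear blocks and symplectic (respectively even orthogonal) blocks on disjoint sets of coordinates. A block $\mathfrak{gl}_s$ contributes $(s-1,s-3,\dots,1-s)$ to $2\rho_{\mathfrak m}$. The other blocks contribute even coordinates. So $2\rho_{\mathfrak m}$ has an even number of coordinates $\pm3$.

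The same count applies to the blocks of $\eta-w_\eta\eta$ other than the last. The last block is $(2r-1,\dots,3,1)$ for $r$ even and $(2r-1,\dots,3,0)$ for $r$ odd. So $\eta-w_\eta\eta$ has an odd number of coordinates $\pm3$, a contradiction. ∎

## 4. The trace of the flip

In this section $\dagger$ and $R$ refer to the full set of Dynkin nodes.

**Proposition 3.** Let $\kappa,\tau,\omega\in P^+$, and put $d=\operatorname{ht}(2\kappa+\tau-\omega)$. The coefficient of $\chi_\omega$ in $\chi_\tau\,\psi^2\chi_\kappa$ is $(-1)^d$ times the number of palindromic components of $B(\kappa)\otimes B(\tau)\otimes B(\kappa)$ of highest weight $\omega$. Both numbers are zero unless $2\kappa+\tau-\omega\in Q$.

*Proof.* The last sentence is clear from the weights. Let $\sigma$ exchange the outer factors of $V_\kappa\otimes V_\tau\otimes V_\kappa$. For a group element $g$, we have $\operatorname{tr}(\sigma g)=\chi_\tau(g)\chi_\kappa(g^2)$. So the required coefficient is the trace of $\sigma$ on the highest weight vectors of weight $\omega$. We construct an involution over $\mathbb Q(q)$ and compute its trace at $q=0$ and at $q=1$.

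*Setup.* Give $U_q(\mathfrak g)$ the coproduct of [Ka]:
$$\Delta E_i=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i\otimes F_i.$$
Let $\theta$ be the algebra involution $E_i\mapsto F_{i^*}$, $F_i\mapsto E_{i^*}$, $K_i\mapsto K_{i^*}^{-1}$. It satisfies $(\theta\otimes\theta)\Delta=\Delta^{\mathrm{op}}\theta$. Call a linear map $T$ *$\theta$-linear* if $Tu=\theta(u)T$ for all $u\in U_q(\mathfrak g)$.

Fix a reduced word $w_0=s_{i_N}\cdots s_{i_1}$. For $\gamma\in P^+$, put
$$F_\gamma=F_{i_N}^{(n_N)}\cdots F_{i_1}^{(n_1)},\qquad n_k=\langle s_{i_{k-1}}\cdots s_{i_1}\gamma,\alpha_{i_k}^\vee\rangle .$$
Applied to a highest weight vector of weight $\gamma$, each factor moves from the top of an $\mathfrak{sl}_2$-string to its bottom. The result is a lowest weight vector.

We use the following known fact ([Lu, Chapter 21]; see also [HK, §2.4] and [KT, §6]). The simple module $V_q(\gamma)$ has a $\theta$-linear involution $S$ that permutes the canonical basis, induces $\dagger$ on the crystal, and sends the highest weight vector $v_\gamma$ to $F_\gamma v_\gamma$. In particular,
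$$\theta(F_\gamma)F_\gamma v_\gamma=\theta(F_\gamma)Sv_\gamma=SF_\gamma v_\gamma=v_\gamma.\tag{7}$$

On $M=V_q(\kappa)\otimes V_q(\tau)\otimes V_q(\kappa)$, define
$$T(u\otimes v\otimes u')=Su'\otimes Sv\otimes Su.$$
This is a $\theta$-linear involution, because $\theta$ reverses the coproduct. Let $H\subset M$ be the space of highest weight vectors of weight $\omega$. The operator
$$\iota=TF_\omega=\theta(F_\omega)T$$
preserves $H$. On $H$ we have $\iota^2=\theta(F_\omega)F_\omega=1$, by (7). So $\operatorname{tr}(\iota|_H)$ is an integer.

For $c\in\{0,1\}$, let $M_c$ be the span of the tensor products of canonical basis vectors over the local ring $\mathbb Q[q]_{(q-c)}$. Then $T$ preserves $M_c$. The submodule $H_c=H\cap M_c$ is a direct summand of $M_c$. So its reduction $\overline H_c$ modulo $q-c$ is a subspace of $\overline M_c=M_c/(q-c)M_c$ of dimension $\dim H$.

*The trace at $q=0$.* Here $M_0$ is the crystal lattice. The space $\overline H_0$ is killed by every $\tilde e_i$, so it lies in the span of the highest crystal elements of weight $\omega$. There are $\dim H$ such elements, so it equals their span.

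On $H$, the operator $F_\omega$ agrees with $\tilde f_{i_N}^{\,n_N}\cdots\tilde f_{i_1}^{\,n_1}$. Also, $T$ induces $R$. Hence $\iota$ preserves $H_0$, and its reduction sends the highest element of a component $C$ to the image under $R$ of the lowest element of $C$. That image is the highest element of $R(C)$. So $\operatorname{tr}(\iota|_H)$ is the number of palindromic components of highest weight $\omega$.

*The trace at $q=1$.* The lattice $M_1$ is stable under divided powers, so $\iota$ preserves $H_1$. The reduction $\overline M_1$ is the classical tensor product. By dimension, $\overline H_1$ is its whole space of highest weight vectors of weight $\omega$.

Put $\dot s_i=\exp(-e_i)\exp(f_i)\exp(-e_i)$ and $\dot w_0=\dot s_{i_N}\cdots\dot s_{i_1}$. The standard Tits lift relations give
$$\dot w_0e_i\dot w_0^{-1}=-f_{i^*},\qquad \dot w_0f_i\dot w_0^{-1}=-e_{i^*}.$$
On the top of an $i$-string of highest weight $k$, $\dot s_i$ acts as $f_i^{(k)}$. So $\dot w_0$ acts as $F_\gamma$ on highest weight vectors of weight $\gamma$. It follows that, at $q=1$,
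$$Sv=(-1)^{\operatorname{ht}(\gamma-\delta)}\dot w_0v\qquad\text{for }v\in V_\gamma\text{ of weight }\delta,$$
because both sides are $\theta$-linear and agree on $v_\gamma$.

For $h\in\overline H_1$ we obtain $Th=(-1)^d\dot w_0\sigma h=(-1)^dF_\omega\sigma h$. By (7), $\iota h=(-1)^d\sigma h$. Comparing the two computations of the trace proves the proposition. ∎

The case $\tau=0$ splits the tensor square in every type and rank. Suppose that the components of $B(\lambda)\otimes B(\lambda)$ of highest weight $\mu$ consist of $f$ palindromic components and $g$ pairs exchanged by $R$. Then the multiplicities of $V_\mu$ in $(S^2V_\lambda,\Lambda^2V_\lambda)$ are $(f+g,\,g)$ if $\operatorname{ht}(2\lambda-\mu)$ is even, and $(g,\,f+g)$ if it is odd. This special case can also be deduced from the comparison of commutors in [KT].

## 5. Proof of Theorem C

### 5.1 The counting rule

Let $\chi^J_\gamma=A^J_{\gamma+\rho}/A^J_\rho$ denote the irreducible characters of the Levi subalgebra attached to $J$. Since $W_\eta\subset W_J$, antisymmetrising (3) over $W_J$ gives
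$$\chi_\lambda A^J_\eta=\sum_{\xi\in\Xi_\lambda}N_\lambda(\xi)A^J_\xi.$$
Each $2\xi$ is regular, and is integral on $\Phi_J$ because $2\eta$ is. Let $\omega(\xi)+\rho$ be its $J$-dominant $W_J$-conjugate. Apply $\psi^2$ and divide by $A^J_\rho$ to get
$$\chi^J_\tau\,\psi^2\chi_\lambda=\sum_{\xi\in\Xi_\lambda}\pm N_\lambda(\xi)\,\chi^J_{\omega(\xi)}.\tag{8}$$
The $\omega(\xi)$ are distinct by Lemma 1.

Decompose $B(\lambda)$ into $J$-components $B_s\cong B_J(\kappa_s)$. The left side of (8) is then $\sum_s\chi^J_\tau\,\psi^2\chi^J_{\kappa_s}$. The map $R$ sends $B_s\otimes B_J(\tau)\otimes B_{s'}$ to $B_{s'}\otimes B_J(\tau)\otimes B_s$. So palindromic components occur only when $s=s'$.

Apply Proposition 3 to the derived algebra of the Levi subalgebra; central weights simply add. The summand indexed by $s$ contributes, to the coefficient of $\chi^J_\omega$, its number of palindromic components of highest weight $\omega$, with sign $(-1)^{\operatorname{ht}(2\kappa_s+\tau-\omega)}$. Since $\kappa_s-\kappa_{s'}\in Q$, this sign is the same for all contributing $s$.

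Thus the absolute value of the coefficient is the total number of palindromic components of highest weight $\omega$. Since $N_\lambda(\xi)\ge0$ by Theorem A, equation (8) proves the rule. ∎

### 5.2 Existence of charts

Start with $\eta=(\nu+\rho)/\ell$ and $\Psi=\Phi\cap\mathbb Q\Phi_\eta$. After conjugating by $W$, we may assume that $\Psi=\Phi_J$ for some $J$ [Bo, VI.1.7]. After conjugating by $W_J$, we may also assume that $\langle\eta,\alpha_j^\vee\rangle>0$ for $j\in J$. Then $(\eta,J)$ is a chart provided $2\eta$ is integral on $\Psi$. This is clear for $\ell\le2$.

Let $\Psi_0$ be an irreducible component of $\Psi$. The roots $\Phi_\eta\cap\Psi_0$ span the same space as $\Psi_0$. So the projection of $\eta$ to this space is a vertex of the arrangement of hyperplanes $\langle\,\cdot\,,\alpha^\vee\rangle\in\mathbb Z$, $\alpha\in\Psi_0$.

Under the affine Weyl group, this vertex is conjugate to $0$ or to some $\varpi_i/c_i$. Here $\varpi_i$ is a fundamental weight of $\Psi_0$, and $c_i$ is the coefficient of $\alpha_i^\vee$ in the highest coroot. Hence $2\eta$ is integral on $\Psi_0$ unless $c_i\ge3$. Classical types have $c_i\le2$, which settles the classical case.

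If $c_i\ge3$, the type of $(\Phi_\eta\cap\Psi_0)^\vee$ is obtained by deleting node $i$ from the extended diagram of $\Psi_0^\vee$. The possibilities are as follows, with the number of positive roots in parentheses.

| $\Psi_0$ | $\Phi_\eta\cap\Psi_0$ |
|---|---|
| $G_2$ | $A_2$ (3) |
| $F_4$ | $A_2^2$ (6), $A_3A_1$ (7) |
| $E_6$ | $A_2^3$ (9) |
| $E_7$ | $A_3^2A_1$ (13), $A_5A_2$ (18) |
| $E_8$ | $A_5A_2A_1$ (19), $A_4^2$ (20), $D_5A_3$ (26), $A_7A_1$ (29), $A_8$ (36), $E_6A_2$ (39) |

The only reducible Levi subsystem with an exceptional component is $E_6A_1\subset E_8$. It adds the possibility $\Phi_\eta=A_2^3A_1$, with 10 positive roots.

Now let $\nu=0$ and $\ell\ge3$. Then $n_\ell=|\Phi_\eta^+|$ is the number of positive coroots of height divisible by $\ell$. The number of positive coroots of height $k$ equals the number of exponents that are at least $k$. So $n_\ell=\sum_e\lfloor e/\ell\rfloor$, summed over the exponents $e$, and this is nonincreasing in $\ell$.

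| $\mathfrak g$ | Exponents | Possible $n_\ell$ if there is no chart | Actual values |
|---|---|---|---|
| $G_2$ | 1, 5 | 3 | $n_3=1$ |
| $F_4$ | 1, 5, 7, 11 | 6, 7 | $n_3=6$, $n_4=4$ |
| $E_6$ | 1, 4, 5, 7, 8, 11 | 9 | $n_4=7$ |
| $E_7$ | 1, 5, 7, 9, 11, 13, 17 | 9, 13, 18 | $n_4,n_5,n_6=13,10,7$ |
| $E_8$ | 1, 7, 11, 13, 17, 19, 23, 29 | 9, 10, 13, or at least 18 | $n_6,\dots,n_{10}=16,14,11,10,8$ |

Apart from the six excluded pairs, only $(E_7,4)$ and $(E_8,9)$ remain. We write roots by their simple-root coefficients in Bourbaki's numbering.

* For $(E_7,4)$, failure would require type $A_3^2A_1$. But the roots $0011110$, $1111000$, $0001111$, $0111100$ have height 4 and form a simple system of type $A_4$.
* For $(E_8,9)$, failure would require type $A_2^3A_1$. But the roots $11222100$, $11121111$, $01122210$ have height 9 and form a simple system of type $A_3$.

So charts exist in both cases. ∎

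Finally, we check that Theorem A(3) covers the six excluded pairs. This is automatic in type E. For $(F_4,3)$, use Bourbaki's numbering on the coroot system. The six positive coroots of height divisible by 3 are
$$0120,\ 1122,\ 1242\qquad\text{and}\qquad 1110,\ 0111,\ 1221.$$
They form two orthogonal systems of type $A_2$, one long and one short, and so the same holds for $\Phi_\eta$. In $F_4$, two roots at angle $60^\circ$ do not sum to a root, and neither do orthogonal roots of different lengths. Hence $\Phi_\eta$ is closed.

## 6. Proof of Corollary D

First reduce a rational weight modulo $Q$ so that its simple-root coordinates lie in $[0,1)$. Only polynomially many affine root hyperplanes then separate it from the fundamental alcove. So the procedure after Lemma 1 finds $\xi$ and $\operatorname{sgn}(\xi)$, or shows that there is no quotient, in polynomial time.

For the five exceptional types, (4) and Kostant's multiplicity formula express $N_\lambda(\xi)$ through a bounded number of lattice-point counts in bounded dimension. These are computable in polynomial time [Ba]. A nonnegative integer function computable in polynomial time lies in $\#\mathsf P$.

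For classical types, the chart of §5.2 is computable in polynomial time by linear algebra and reflections. Realise the crystals by Lakshmibai–Seshadri paths, and tensor products by concatenation [Lm]. A path of shape $\gamma$ has at most $|\Phi^+|+1$ linear pieces, with directions in the Weyl orbit of $\gamma$. Its break times have denominators at most $\max_\alpha|\langle\gamma,\alpha^\vee\rangle|$. So all the paths involved have polynomial size.

Powers of root operators can be computed in polynomial time. Indeed, with $h(u)=\langle\pi(u),\alpha_i^\vee\rangle$ and $0\le k\le h(1)-\min h$,
$$(\tilde f_i^{\,k}\pi)(s)=\pi(s)-\min\Big\{k,\ \min_{u\ge s}h(u)-\min h\Big\}\,\alpha_i,$$
and there is a symmetric formula for $\tilde e_i^{\,k}$.

Encode a crystal element by its string parameters: the exponents of the maximal powers of the $\tilde e_i$ applied along a fixed reduced word for the longest element. This encoding is unique. It is verified by rebuilding the path and reading the parameters back. The involution $\dagger$ is computed by finding the string parameters for $w_{0,J}$ and applying the corresponding powers of the $\tilde e_{j^*}$ to the lowest element of the component.

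We can therefore test in polynomial time whether a triple $b\otimes c\otimes b'$ is $J$-highest of weight $\omega(\xi)$, and whether raising its image under $R$ to the top of its component returns the same triple. By Theorem C, exactly $N_\lambda(\xi)$ triples pass. ∎

## References

[A] S. Albion, *Character factorisations, z-asymmetric partitions and plethysm*, arXiv:2501.18520.

[AK] A. Ayyer, N. Kumari, *Factorization of classical characters twisted by roots of unity*, J. Algebra 609 (2022).

[Ba] A. Barvinok, *A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed*, Math. Oper. Res. 19 (1994).

[BG] J. Bernstein, S. Gelfand, *Tensor products of finite and infinite dimensional representations of semisimple Lie algebras*, Compositio Math. 41 (1980).

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapters IV–VI.

[CL] C. Carré, B. Leclerc, *Splitting the square of a Schur function into its symmetric and antisymmetric parts*, J. Algebraic Combin. 4 (1995).

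[FK] B. Fontaine, J. Kamnitzer, *Cyclic sieving, rotation, and geometric representation theory*, Selecta Math. 20 (2014).

[GH] I. Grojnowski, M. Haiman, *Affine Hecke algebras and positivity of LLT and Macdonald polynomials*, preprint (2007).

[Gu] M. Gupta, *Splitting of multiplicity spaces into symmetric and alternating parts*, arXiv:2611.34318.

[HK] A. Henriques, J. Kamnitzer, *Crystals and coboundary categories*, Duke Math. J. 132 (2006).

[Hu] J. E. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category O*, AMS, 2008.

[Ja] J. C. Jantzen, *Moduln mit einem höchsten Gewicht*, Lecture Notes in Math. 750, 1979.

[Ka] M. Kashiwara, *On crystal bases of the q-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991).

[KT] J. Kamnitzer, P. Tingley, *The crystal commutor and Drinfeld's unitarized R-matrix*, arXiv:0707.2248.

[KW] V. Kac, M. Wakimoto, *Modular invariant representations of infinite-dimensional Lie algebras and superalgebras*, Proc. Natl. Acad. Sci. USA 85 (1988).

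[L1] C. Lecouvey, *Parabolic Kazhdan–Lusztig polynomials, plethysm and generalized Hall–Littlewood functions for classical types*, arXiv:math/0607038.

[L2] C. Lecouvey, *Stabilized plethysms for the classical Lie groups*, arXiv:math/0703514.

[Lm] P. Littelmann, *Paths and root operators in representation theory*, Ann. of Math. 142 (1995).

[LR] M. Lanini, A. Ram, *The Steinberg–Lusztig tensor product theorem, Casselman–Shalika and LLT polynomials*, arXiv:1804.03710.

[LT] B. Leclerc, J.-Y. Thibon, *Littlewood–Richardson coefficients and Kazhdan–Lusztig polynomials*, arXiv:math/9809122.

[Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[Lw] D. E. Littlewood, *Modular representations of symmetric groups*, Proc. Roy. Soc. London A 209 (1951).

[M] W. McGovern, *Completely prime maximal ideals and quantization*, Mem. Amer. Math. Soc. 108 (1994).

[NPP] S. Nadimpalli, S. Pattanayak, D. Prasad, *Character theory at a torsion element*, arXiv:2504.14684.

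[Po] P. Polo, *Classification of the root systems R(m)*, arXiv:2504.09204.

[S] J. Stembridge, *Canonical bases and self-evacuating tableaux*, Duke Math. J. 82 (1996).

[We] B. Westbury, *Invariant tensors and the cyclic sieving phenomenon*, Electron. J. Combin. 23 (2016).

[Wi] M. Wildon, *A generalized SXP rule proved by bijections and involutions*, arXiv:1508.07030.
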